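# Three solutions suffice, except for Riccati equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freitag proved that if any four distinct generic solutions of a rational difference equation in characteristic zero are independent, then any number are. We show that two solutions suffice outside three explicit families of equations. Three suffice unless the equation is birational to a Riccati equation $\sigma^d(x)=(\alpha x+\beta)/(\gamma x+\delta)$, and this exception occurs in every order $d$. We also treat arbitrary systems of algebraic difference equations in arbitrary characteristic. The optimal bound is four in characteristic different from $2$, and five in characteristic $2$.

## 1. Introduction

Let $k$ be an algebraically closed field with an automorphism $\sigma$. A *$\sigma$-variety* $(V,\phi)$ is an irreducible $k$-variety $V$ of dimension $d\ge1$ with a dominant rational map $\phi:V\dashrightarrow V^\sigma$. An irreducible $k$-subvariety $Y\subseteq V^n$ is *non-diagonal* if it dominates each factor and lies in no diagonal $x_i=x_j$. It is *invariant* if $\phi^{\times n}$ maps it dominantly to $Y^\sigma$. Define two numbers, each possibly $\infty$:

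- $\nu$ is the least $n$ such that $V^n$ has a proper non-diagonal invariant subvariety.
- $\mu$ is the least $n$ such that $V^n$ has a non-diagonal invariant subvariety whose generic fibre over its image in $V^{n-1}$ has dimension strictly between $0$ and $d$. Freitag calls these *nonminimal forking subvarieties*.

More generally, let $\Sigma$ be the set of generic solutions of any irreducible system of algebraic difference equations over $k$. That is, $\Sigma$ is the set of realisations of a nonalgebraic complete quantifier-free type. Then $\nu$ is the least size of a dependent set of distinct elements of $\Sigma$. Likewise $\mu$ is the least $n$ for which there are $a_1,\dots,a_n\in\Sigma$ with $a_n$ neither algebraic over nor independent from $a_1,\dots,a_{n-1}$. Taking loci shows that the two definitions agree for the system $\sigma(x)=\phi(x)$. Always $2\le\nu\le\mu$.

### Previous results

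In characteristic zero, Freitag [F] proved for $\sigma$-varieties that
$$\nu<\infty\implies\nu\le4,$$
using the classification of finite simple groups. He asked whether $4$ can be replaced by $3$. He expected Riccati equations to prevent this for $d=1$, and knew neither an example nor an obstruction for $d>1$.

He also proved that a finite $\mu$ is at most $d+4$, and at most $3$ in the autonomous case. He announced the general bound $\mu\le4$ as joint work with Jaoui, Karhumäki and Ramsey. For differential equations of order greater than one, three solutions always suffice [FJM]. I know of no stronger results for difference equations, and of none in positive characteristic.

### New results

For $Y$ defined over the prime field, regard an equation $\sigma^r(z)=\chi(z)$ on $Y$ as the $\sigma$-variety $Y^r$ with the map $(z_0,\dots,z_{r-1})\mapsto(z_1,\dots,z_{r-1},\chi(z_0))$. A *Riccati equation of order $d$* is an equation
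$$\sigma^d(x)=M\cdot x^q,\qquad x\in\mathbb P^1,\quad M\in \mathrm{PGL}_2(k).$$
Here $q=1$ in characteristic $0$, and $q\in p^{\mathbb Z}$ in characteristic $p$.

**Theorem A.** *In characteristic zero, a $\sigma$-variety with $3\le\nu<\infty$ is birational to one of the following.*

- (a) *A vector group, torus or abelian variety $A$, with a map $A\to A^\sigma$ that is an isogeny followed by a translation.*
- (b) *$\sigma^r(x)=Mx$ on $\mathbb P^m$, with $M\in\mathrm{PGL}_{m+1}(k)$.*
- (c) *$\sigma^r(x,\ell)=(M\ell,M^{-T}x)$ on the flag variety $\{\ell^Tx=0\}\subset\mathbb P^2\times\mathbb P^2$, with $M\in\mathrm{PGL}_3(k)$.*

*Every system in this list has $\nu\le3$, except that Riccati equations (case (b) with $m=1$) have $\nu\le4$. Thus a finite $\nu$ is at most $3$ unless $(V,\phi)$ is birational to a Riccati equation.*

**Theorem B.** *Let $\Sigma$ be any irreducible system, in any characteristic, with $\nu<\infty$.*

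1. *If $\operatorname{char}k\neq2$, then $\nu\le4$. If $\nu=4$, some element of $\Sigma$ is interalgebraic with a generic solution of a Riccati equation.*
2. *If $\operatorname{char}k=2$, then $\nu\le5$. If $\nu=5$, the same conclusion holds.*

**Theorem C.** *In characteristic zero, a $\sigma$-variety with $\mu<\infty$ has $\mu\le3$, unless it is birational to a Riccati equation of order $d\ge2$. Such equations have $\mu\le4$.*

**Theorem D (sharpness).** *Over suitable base fields:*

1. *In characteristic zero, $\nu=3$ occurs in (a), in (b) for all $r$ and all $m\ge2$, and in (c) for all $r$.*
2. *In every characteristic other than $2$ and every order $d$, some Riccati equation has $\nu=4$. In characteristic zero it also has $\mu=4$ if $d\ge2$.*
3. *In characteristic $2$ and every order $d$, some Riccati equation with $q=2$ has $\nu=5$.*

Theorem D answers Freitag's question in every dimension. It also shows that his theorem fails in characteristic $2$.

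The proofs use neither the results of [F] nor the classification of finite simple groups. The division into a one-based case and a group-theoretic case follows [FJM] and [F].

## 2. Preliminaries and a lifting lemma

Work in a large saturated existentially closed difference field $\mathcal U\supseteq k$. A *closed field* is a small algebraically closed field $B$ with $k\subseteq B\subset\mathcal U$ and $\sigma(B)=B$. Write $\operatorname{cl}(S)$ for the closed field generated by $S$. Independence means algebraic independence of closed fields, over $k$ unless stated otherwise.

Every small difference field extending a closed field $B$ embeds in $\mathcal U$ over $B$. A *copy* of $a$ over $B$ is its image under a difference $B$-embedding of $\operatorname{cl}(Ba)$. Independent copies exist, by taking tensor products.

The words "generic", "locus" and "definable" refer to the pure algebraically closed field $\mathcal U$. In characteristic zero, perfections are to be ignored. For $a\in\Sigma$ we put $E=\operatorname{cl}(a)$ and $d=\operatorname{trdeg}(E/k)$.

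We use the following results of [CH1] and [CHP]. They are summarised in [CH2, Part II, §§1.4–1.9].

**(F1)** A *fixed field* is $F=\operatorname{Fix}(\tau)$, where $\tau=\sigma^l\mathrm{Fr}^{l'}$ with $l\ge1$ and $\gcd(l,l')=1$. In characteristic zero, $\tau=\sigma$. The field $F$ has SU-rank one, so $\operatorname{trdeg}(\operatorname{cl}(Bc)/B)=l$ whenever $B$ is closed and $c\in F\setminus B$. Every $\tau$-stable field is linearly disjoint from $F$ over their intersection.

**(F2)** If $a_1,a_2$ have one-based types over $k$, then $\operatorname{cl}(a_1a_2)$ is independent from every closed field over their intersection.

**(F3)** Call $E$ *primitive* if its only closed subfields are $k$ and $E$. Call $E$ *field-like* if $E\subseteq(BF)^{\rm alg}$ for some fixed field $F$ and some closed $B$ independent from $E$. If $E$ is primitive and $d<\infty$, then $\operatorname{tp}(a/k)$ is one-based or $E$ is field-like. This is the dichotomy theorem applied to a semi-minimal analysis, which has length one.

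**Lemma 2.1.** *If $\mu\ge3$, then $E$ is primitive and $d<\infty$.*

*Proof.* Suppose $k\subsetneq E'\subsetneq E$ with $E'$ closed. A copy of $a$ over $E'$, independent from $E$ over $E'$, witnesses $\mu=2$. If $t\in E$ is transformally transcendental, then $E'=\operatorname{cl}(\sigma t-t)$ is such a field. ∎

Invariant subvarieties need not lift through finite covers, since $\sigma$ may permute the components of a preimage. The next lemma avoids this problem by deforming a solution that is already known.

**Lemma 2.2 (lifting).** *Let $E=k(b)^{\rm alg}\subseteq B$ with $B$ closed. Let $R\supseteq B$ be a perfect normal local domain with residue field $B$ and with an automorphism extending $\sigma$. Suppose that a tuple $\beta$ from $R$ reduces to $b$, and that $(\beta,\sigma\beta)$ lies on the locus of $(b,\sigma b)$ over $k$. Then, for a suitable difference $B$-embedding of $R$ in $\mathcal U$, there is $a'\in\Sigma$ with $\operatorname{cl}(a')=k(\beta)^{\rm alg}$.*

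*Proof.* The henselisation $R^h$ is a perfect local domain to which $\sigma$ extends. The homomorphism $k[b,\sigma b]\to R^h$ given by $(\beta,\sigma\beta)$ lifts the inclusion into $B$, so it sends nonzero elements to units. By perfectness and Hensel's lemma, it extends uniquely to an embedding $\iota:E\to R^h$ lifting $E\subseteq B$.

The maps $\iota\sigma$ and $\sigma\iota$ both lift $\sigma|_E$, and they agree on $k(b)$. By the same uniqueness they are equal. Embed $\operatorname{Frac}R^h$ in $\mathcal U$ over $B$, and put $a'=\iota(a)$. ∎

Using affine charts, the lemma applies to points of varieties. One admissible ring is $R_B$, the localisation of $B\otimes_kE$ at the kernel of multiplication into $B$. Let $j:E\to R_B$ be the inclusion of the second factor. Then $j(E)$ is a copy of $E$ independent from $B$, and $j(c)$ reduces to $c$.

An *affine structure* on $E$ is a pair $(A,b)$ such that:

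- $A$ is a connected commutative algebraic group over $k$;
- $b$ is generic in $A$ and $E=k(b)^{\rm alg}$;
- the locus of $(b,\sigma b)$ over $k$ is a coset of a subgroup of $A\times A^\sigma$.

That subgroup has dimension $d$, so both its projections are isogenies.

**Lemma 2.3.** *If $E$ has an affine structure, then $\nu\le4$. If also $\operatorname{char}k\ne2$, then $\nu\le3$.*

*Proof.* Let $(E',b')$ be an independent copy of $(E,b)$, and put $B=\operatorname{cl}(EE')$. Cosets are closed under $u+v-w$. So Lemma 2.2 applies to $E'$ and $\beta=b'+j(b)-b\in A(R_B)$. The points $b,b',j(b),\beta$ are dependent but pairwise independent. They give four distinct dependent elements of $\Sigma$.

If $\operatorname{char}k\neq2$, multiplication by $2$ is an isogeny. Apply Lemma 2.2 to $E$ and $\beta=2j(b)-b$. Now $b,j(b),\beta$ are dependent but pairwise independent. ∎

**Lemma 2.4.** *Suppose $E=\operatorname{cl}(x)$ for a generic solution $x$ of a Riccati equation. Then $\nu\le5$, and $\nu\le4$ if $\operatorname{char}k\ne2$.*

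*Proof.* Take copies $x_1,x_2$ of $x$ with $x,x_1,x_2$ independent, and put $B=\operatorname{cl}(x,x_1,x_2)$. Let $\lambda\in\mathrm{PGL}_2(B)$ send $x,x_1,x_2$ to $0,\infty,1$. It transforms the equation into a Riccati equation over $B$ with solutions $0,\infty,1$, which must be $\sigma^d(z)=z^q$.

The solution $z=\lambda(jx)$ lies in the maximal ideal of $R_B$, and so do the solutions $-z$ and $z^2$. Let $x'$ be $\lambda^{-1}(-z)$ or $\lambda^{-1}(z^2)$. Lemma 2.2 applies with $b=(\sigma^ix)_{0\le i<d}$ and $\beta=(\sigma^ix')_{0\le i<d}$.

If $\operatorname{char}k\ne2$, use $-z$. Then $x,x_1,jx,x'$ form a harmonic quadruple, so they are dependent but pairwise independent.

In any characteristic, use $z^2$. Then $x'\notin B$. Also $x'\notin\operatorname{cl}(jx)$, because $x,x_1,jx,x'$ determine $\lambda$ and hence $x_2$. So $x,x_1,x_2,jx,x'$ give five distinct dependent elements of $\Sigma$. ∎

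## 3. The one-based case

**Proposition 3.1.** *Suppose $\mu\ge3$ and no $\operatorname{cl}(a)$ with $a\in\Sigma$ is field-like. Then $\mu=\infty$. If $3\le\nu<\infty$, then some $\operatorname{cl}(a)$ has an affine structure.*

*Proof.* By (F3), all elements of $\Sigma$ have one-based types. For $a\in\Sigma$ and closed $B$, the field $\operatorname{cl}(a)\cap B$ is $k$ or $\operatorname{cl}(a)$. By (F2), $a$ is independent from $B$ or lies in $B$. Hence $\mu=\infty$.

Let $a_1,\dots,a_n$ be distinct and dependent, with $n=\nu\ge3$. Their total transcendence degree is $(n-1)d$. Put
$$E_1=\operatorname{cl}(a_1),\quad E_2=\operatorname{cl}(a_2),\quad E_3=\operatorname{cl}(a_1a_2)\cap\operatorname{cl}(a_3\dots a_n).$$
By (F2), $E_3$ has transcendence degree $2d+(n-2)d-(n-1)d=d$. Thus $(E_1,E_2,E_3)$ is a *line*: three pairwise independent fields of transcendence degree $d$, each algebraic over the other two.

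Take a copy $(E_1',E_2')$ of $(E_1,E_2)$ over $E_3$, independent from it over $E_3$. These four fields have total transcendence degree $3d$, and any three are independent. By (F2), both
$$E_4=\operatorname{cl}(E_1E_1')\cap\operatorname{cl}(E_2E_2'),\qquad E_5=\operatorname{cl}(E_1E_2')\cap\operatorname{cl}(E_2E_1')$$
have transcendence degree $d$. We obtain four lines
$$(E_1,E_2,E_3),\quad(E_1',E_2',E_3),\quad(E_1,E_1',E_4),\quad(E_2,E_2',E_4).$$
Every other triple of these six fields generates all six up to algebraic closure, and so is independent.

These are the hypotheses of Hrushovski's group configuration theorem for algebraically closed fields [BB, Theorem 3.1]. It gives a connected algebraic group $A$ over $k$ and generic points $g_i$ with $k(g_i)^{\rm alg}=E_i$ for $i\le3$ and $g_2=g_3g_1$. (Any auxiliary parameters can be specialised into the algebraically closed field $k$.)

Let $g_1'$ and $g_2'=g_3g_1'$ be the copies of $g_1,g_2$. The locus of $(g_1,g_2')$ over $\operatorname{cl}(E_2E_1')$ is the graph of $z\mapsto g_2z^{-1}g_1'$. By (F2), it is defined over $E_5$. This graph determines $(g_2,g_1')$ up to replacement by $(g_2c,c^{-1}g_1')$ with $c$ central. Hence $2d\le d+\dim Z(A)$, and $A$ is commutative.

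We finish with the argument of Ziegler's lemma. Let $W_i$ be the locus of $(g_i,\sigma g_i)$ over $k$. Each $W_i$ is irreducible of dimension $d$, and independence gives $W_1+W_3\subseteq W_2$. So $W_1+w=W_2$ for all $w\in W_3$. The stabiliser of $W_1$ therefore contains $W_3-W_3$ and has dimension $d$. Thus $W_1$ is a coset. ∎

## 4. The field-like case: constructing a group

We need a binding group in all characteristics. For characteristic zero see [KM], and for related constructions see [CH2, Part I]. We give a direct proof along the standard lines.

Call $L\subseteq E$ a *model* of $E$ if $L$ is the perfect closure of a finitely generated extension of $k$, $\sigma(L)=L$, and $L^{\rm alg}=E$.

**Lemma 4.1.** *A primitive field-like $E$ has a model. For a $\sigma$-variety in characteristic zero, $k(a)$ is then a model.*

*Proof.* Take $B,F$ as in (F3). By (F1), $EB$ is algebraic over $B(F\cap EB)$. Choose $c\in(F\cap EB)\setminus B$. Write $c=f(e)$, where $e$ is a tuple from $B$ and $f$ is a rational function over $E$ on the locus of $e$ over $k$. The canonical parameter $u$ of $f$ lies in $E$ but not in $k$.

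An infinite sequence $(e_i,c_i)$ of independent copies of $(e,c)$ over $E$ determines $f$. So $u$ is definable over $k$ and finitely many of them. Let $B'$ be the closed field generated by these $e_i$. It is independent from $E$.

The perfect inversive difference field $L$ generated by $u$ over $k$ lies in $B'(\sigma^tc_i:0\le t<l)^{\rm perf}$. Hence $LB'/B'$ is finitely generated up to perfect closure. By linear disjointness, so is $L/k$. Primitivity gives $L^{\rm alg}=E$.

For the last assertion let $K=k(a)$, so $\sigma K\subseteq K$. Comparing degrees over $L$ gives $\sigma(KL)=KL$. Then $[KL:\sigma K]=[KL:K]<\infty$, so $\sigma K=K$. ∎

**Proposition 4.2.** *Let $E$ be field-like with respect to $F$, and let $L$ be a model with $L\cap F\subseteq k$. Then there are, over $k$:*

- *a connected algebraic group $G$ acting faithfully and transitively on a variety $X$;*
- *compatible isomorphisms of perfections $\rho:G\to G^\sigma$ and $\psi:X\to X^\sigma$;*

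*and there is a generic point $x\in X$ with $L=k(x)^{\rm perf}$ and $\sigma x=\psi(x)$. If $\dim G<2d$, then $\operatorname{cl}(x,y)\cap F\not\subseteq k$ for an independent copy $y$ of $x$.*

*Proof.* **Step 1: $L\subseteq BF$.** Enlarge $B$, keeping it independent from $E$, so that it is existentially closed. By (F1), $LB/B$ has a transcendence basis $t$ in $F$. Let $S$ be the separable closure of $B(t)$ in $LB$. It is finite over $B(t)$ and $\tau$-stable, and $S^{\rm perf}=LB$.

Let $S_N\subset S$ consist of the elements integral over $B[t]$ whose poles are bounded by $N$ times the hyperplane at infinity. This is the space of sections of $\mathcal O(N)$ on the normalisation of $\mathbb P^d_B$ in $S$. So it is finite-dimensional over $B$, and $\tau$ acts on it bijectively and semilinearly.

Since $B$ is existentially closed, every invertible linear $\tau$-difference system over $B$ has a fundamental matrix in $B$. Thus $S_N$ has a basis in $F$. For large $N$ it generates $S$, so $L\subseteq BF$.

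**Step 2: a superposition formula.** Write $L=k(x)^{\rm perf}$, and let $X_0$ be the locus of $x$ over $k$. Take independent copies $x_1,x_2,\dots$ of $x$ over $B$. For $n\le\infty$, put
$$L_n=k(x_i:i\le n)^{\rm perf},\qquad I_n=L_n\cap F.$$
Regard elements of $I_n$ as definable functions of a generic point of $X_0^n$, and call them *invariants*.

There is one finite tuple $e$ from $B$ such that every $x_i$ lies in $k(e)^{\rm perf}F$. The ideal of $e$ over $L_\infty F$ is generated over some $L_nF$. Then $L_nF(e)$ and $L_\infty F$ are linearly disjoint over $L_nF$, so $x_{n+1}\in L_nF$. By (F1), $x_{n+1}\in L_nI_{n+1}$.

Hence there are a $k$-definable function $\Phi$ and a tuple $h$ of invariants such that
$$z=\Phi(\bar z,h(\bar z,z))\quad\text{for generic }(\bar z,z)\in X_0^n\times X_0.\tag{1}$$

**Step 3: the group.** Consider definable injections from dense open subsets of $X_0$ into $X_0$, with parameters, up to generic equality. These *germs* form a group. Let $G$ be the subgroup preserving all invariants under the diagonal action.

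If $g\in G$ and $\bar z$ is generic over $g$, then (1) gives $g(z)=\Phi(g\bar z,h(\bar z,z))$. So $G$ lies in a single definable family of germs, where it is cut out by $k$-definable conditions. Type-definable groups in an algebraically closed field are definable, and definable groups are definably isomorphic to algebraic groups [M, §§7.4–7.5]. Thus $G$ is an algebraic group over $k$.

*Claim.* If $I_m\subseteq k$, some $g\in G$ sends an $m$-tuple generic over $g$ to a tuple independent from it over $k$. In particular, $\dim G\ge md$.

Let $N=(kI_\infty)^{\rm alg}$. Choose $(y_i)$ with the same pure field type over $N$ as $(x_i)$, and algebraically independent from $(x_i)$ over $N$. Let $\bar x,\bar y$ be the first $n$ terms.

By (F1), $\bar x$ is algebraically independent from $N$ over $kI_n$, and hence so is $\bar y$. By transitivity, $\bar y$ is algebraically independent from all the $x_i$ over $kI_n\subseteq L_n$. So the $x_i$ with $i>n$ are independent generics over $k(\bar x,\bar y)$.

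Invariants take the same values on the two sequences. By (1), for $i>n$,
$$y_i=\Phi(\bar y,h(\bar x,x_i)),\qquad x_i=\Phi(\bar x,h(\bar y,y_i)).$$
Thus $g(z)=\Phi(\bar y,h(\bar x,z))$ is a germ sending $x_i$ to $y_i$ for all $i>n$, and it lies in $G$. If $I_m\subseteq k$, then $(x_{n+1},\dots,x_{n+m})$ and its image are each independent from $N$ over $k$, by (F1). They are therefore independent from each other. This proves the claim.

The case $m=2$ gives the last assertion of the proposition.

**Step 4: the homogeneous space.** By the case $m=1$, $G$ is generically transitive, and so is its identity component. Replace $G$ by that component.

We regularise the action following Weil. Choose $z_0\in X_0(k)$ sufficiently general that, for independent generic $g,g'\in G$, the point $gz_0$ is generic and $g'(gz_0)=(g'g)z_0$. The set
$$H_0=\{u\in G:(gu)z_0=gz_0\text{ for }g\text{ generic over }u\}$$
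is a $k$-definable subgroup, hence closed. For generic $g$, the coset $gH_0$ and the point $gz_0$ are interdefinable over $k$. This identifies $X_0$ generically and equivariantly with $X=G/H_0$, so we may take $x\in X$.

Since $\sigma L=L$, we have $\sigma x=\psi_0(x)$ for a $k$-definable generic bijection $\psi_0$ from $X$ to $X^\sigma$. Since $\sigma$ permutes each $I_m$, conjugation by $\psi_0$ is a $k$-definable isomorphism $\rho:G\to G^\sigma$. Extend $\psi_0$ equivariantly to all of $X$ by setting $\psi(z)=\rho(g)^{-1}\psi_0(gz)$ for $g$ generic over $z$. Both $\rho$ and $\psi$ are generically isomorphisms of perfections, and by homogeneity they are so everywhere. ∎

## 5. The field-like case: classifying the action

Keep the notation of Proposition 4.2, and assume $\mu\ge3$. The analysis parallels that of doubly transitive algebraic groups [K]. The following map $s$ plays the role of a Steinberg endomorphism.

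Put $s=\rho^{-1}\sigma$ on $G(\mathcal U)$ and $s=\psi^{-1}\sigma$ on $X(\mathcal U)$. Then $s$ is an automorphism of the group action. It preserves closed sets, dimensions, tori and unipotent subgroups. It fixes $x$ and an independent copy $y$ of $x$. Write
$$H=G_x,\qquad k_1=\operatorname{cl}(x),\qquad k_2=\operatorname{cl}(x,y).$$

Lang's theorem holds for $s$. Indeed, let $N$ be a connected closed $s$-stable subgroup, and let $u\in N$. The equation $\sigma(g)=\rho(gu)$ has a solution $g\in N$, because $\mathcal U$ is existentially closed. Thus $g^{-1}s(g)=u$. By the usual conjugacy argument, a linear such $N$ contains an $s$-stable Borel subgroup with an $s$-stable maximal torus.

**Lemma 5.1.** *Let $Z\subseteq X$ be a smooth irreducible locally closed $s$-stable subvariety of positive dimension, defined over any parameters.*

1. *If $x\in Z$, then $Z$ lies in no proper closed subset of $X$ defined over $k_1$.*
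2. *If $\mu\ge4$ and $y\in Z$, then $Z$ lies in no proper closed subset of $X$ defined over $k_2$.*

*Proof.* Let $B\supseteq k_2$ be a closed field of definition of $Z$. Let $R$ be the perfection of the local ring of $Z$ over $B$ at the given point. Since $s$ preserves $Z$ and that point, $f\mapsto f^\sigma\circ\psi$ is an automorphism of $R$. The tautological point $\beta\in Z(R)$ satisfies $\sigma\beta=\psi(\beta)$.

Lemma 2.2 gives $a'\in\Sigma$ interalgebraic with $\beta$, and $\beta$ is generic in $Z$ over $B$. In particular $a'\notin B$. By the hypothesis on $\mu$, $a'$ is independent from $k_1$ in case 1 and from $k_2$ in case 2. So $\beta$ is generic in $X$ over that field. ∎

**Lemma 5.2.** *One of the following holds.*

- (i) *A connected commutative normal $s$-stable subgroup $A$, defined over the same field as $G$, acts simply transitively.*
- (ii) *$G$ is semisimple and $H$ is parabolic.*
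- (iii) *$G$ is semisimple, $H^0$ is reductive, and $X$ is affine.*

*Proof.* We use only the following consequence of Lemma 5.1(1).

$(*)$ A connected closed $s$-stable subgroup defined over $k_1$ either fixes $x$ or has a dense orbit through $x$.

Suppose the largest connected solvable normal subgroup of $G$ is nontrivial. Let $A$ be the last nontrivial term of its derived series. Since $A$ is normal and the action is faithful, $A$ does not fix $x$. By $(*)$ and normality, all $A$-orbits are dense, so $A$ is transitive. Being commutative and faithful, it is simply transitive.

Otherwise $G$ is semisimple. If $H^0$ is reductive, then $X$ is affine by [R]. If $U=R_u(H^0)\ne1$, the Borel–Tits construction [H, §30.3] gives a proper parabolic subgroup $Q\supseteq N_G(U)\supseteq H$. It is obtained by iterating normalisers and unipotent radicals, so it is $s$-stable and defined over $k_1$. Its orbit $Qx$ is not dense, so $Q=H$ by $(*)$. ∎

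In case (i), identify $X$ with $A$ using a $k$-point. Then $\psi$ is $\rho|_A$ followed by a translation, so $E$ has an affine structure.

**Proposition 5.3.** *Suppose (ii) holds. In characteristic zero, $(X,\psi)$ is isomorphic to a system (b) or (c). In any characteristic, if $\mu\ge4$, then $(X,\psi)$ is a Riccati equation up to an isomorphism of perfections.*

*Proof.* Choose an $s$-stable Borel subgroup and maximal torus in $H$. Then $s$ acts on the Weyl group $W$ and on its Coxeter diagram $\Delta$. Write $Q_I$ for the standard parabolic subgroup attached to $I\subseteq\Delta$. Then $H=Q_J$ for a proper $s$-stable subset $J$.

Let $I$ be an $s$-orbit in $\Delta\setminus J$, and put $Z=Q_Ix$. The set $Q_JZ$ is closed, being the image of the complete variety $Q_J\times^{Q_\emptyset}Z$. It is defined over $k_1$, being a union of some of the finitely many $H$-orbits. By Lemma 5.1(1) it equals $X$. Hence
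$$W=W_JW_IW_J.\tag{2}$$

It follows that $\Delta=I\sqcup J$. By faithfulness, $I$ meets every component of $\Delta$. So $s$ permutes the components in a single cycle, of length $r$ say.

Restrict to one component, of rank $m$, and keep the same letters. Equation (2) still holds, and $I$ is an orbit of $s^r$. Let $\omega$ be the sum of the fundamental weights in $I$, whose stabiliser is $W_J$. Let $w_0$ be the longest element.

*Suppose $-w_0$ preserves $I$.* Then $w_0\omega=-\omega$, and (2) gives $w\in W_I$ with $w\omega=-\omega$. So $2\omega=\omega-w\omega$ lies in the span of $I$. A nonzero dominant weight of an irreducible root system involves every simple root, so $I=\Delta$. Thus $s^r$ is transitive on the vertices of a tree. Either $m=1$, or $m=2$ and $s^r$ swaps the two nodes.

*Suppose $-w_0$ does not preserve $I$.* Then the type is $A_m$, $D_m$ with $m\ge5$ odd, or $E_6$. In these types $-w_0$ is the only nontrivial diagram automorphism. So $s^r$ acts trivially and $|I|=1$.

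By (2), $W$ is then doubly transitive on $W\omega$. This orbit is an equidistant set in $\mathbb R^m$, so it has at most $m+1$ points. Orbits of fundamental weights have size $\binom{m+1}{i}$ in type $A_m$, at least $2m$ in type $D_m$, and at least $27$ in type $E_6$. Hence the type is $A_m$ and $I$ is an end node.

So, up to perfection, $X=Y^r$ with the factors permuted cyclically by $s$. Here $Y$ is either $\mathbb P^m$, or the full flag variety of a rank two group whose two projections are swapped by $s^r$. Projection to one factor puts the system in the form $\sigma^r(z)=\chi(z)$, where $\chi$ is an automorphism of the perfection of $Y$.

In characteristic zero, $\rho$ is an isomorphism of algebraic groups, so the rank two type must be $A_2$. The automorphisms $\chi$ in question are then exactly those in (b) and (c).

Now let $\mu\ge4$. In the rank two case, $U=R_u(H)$ is noncommutative and acts simply transitively on the open cell containing $y$. The orbit $[U,U]y$ contradicts Lemma 5.1(2).

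In the case $Y=\mathbb P^m$, take the product of the $r$ lines joining the coordinates of $x$ to those of $y$. It is the unique $G$-translate of $Z$ containing $x$ and $y$, so it is $s$-stable and defined over $k_2$. Lemma 5.1(2) gives $m=1$. Finally, every automorphism of the perfection of $\mathbb P^1$ has the form $z\mapsto M\cdot z^q$. ∎

**Proposition 5.4.** *Case (iii) is impossible if $\mu\ge4$. It is also impossible for a $\sigma$-variety in characteristic zero with $\nu\ge3$ and $L=k(a)$.*

*Proof.* Suppose first that $H$ is finite. Let $U$ be the unipotent radical of an $s$-stable Borel subgroup. Then $Ux$ lies in the closure of $\{ux:u\text{ unipotent}\}$. That set is defined over $k_1$ and has dimension less than $\dim G=d$, contradicting Lemma 5.1(1). So $H^0\ne1$.

*Assume $\mu\ge4$.* The group $H^0$ moves $y$, since $y$ is generic over $k_1$. By Lemma 5.1(2), $Y=H^0y$ is open, and $x\notin Y$. The same lemma gives $(*)$ for $(H^0,Y,y,k_2)$. So one of the three alternatives of Lemma 5.2 holds for this action. We exclude each.

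In alternative (i), the subgroup $A$ is a central torus of the reductive group $H^0$. A transitive commutative permutation group is its own centraliser, so $H^0=A$. Then $\dim G=2\dim A\le2\operatorname{rank}G$, which is impossible for semisimple $G$.

In alternative (ii), $Y$ is complete, so $Y=X$. This contradicts $x\notin Y$.

In alternative (iii), $H^0$ is semisimple and $Y$ is affine. So $X\setminus Y$ is nonempty of pure codimension one. The coordinate ring of the simply connected cover $\tilde G$ is factorial and has only constant units [I]. Hence the preimage of $X\setminus Y$ in $\tilde G$ has a reduced equation $f$, unique up to a scalar.

Let $\tilde H$ be the identity component of the preimage of $H$. Then $f$ is a semi-invariant of the semisimple group $\tilde H\times\tilde H$, and so is invariant. But this group has a dense orbit on $\tilde G$, because $Y$ is open. So $f$ is constant, a contradiction.

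*Now assume the second set of hypotheses.* For $z\in X$, the Killing form of $\mathfrak g$ is nondegenerate on the Lie algebra $\mathfrak g_z$ of the reductive stabiliser. Let $\pi_z$ be the orthogonal projection onto $\mathfrak g_z$, and put
$$f(z,z')=\operatorname{tr}\big((\pi_z-\pi_{z'})^2\big)\in k[X^2].$$
This function is $G$-invariant. Being canonical, it is fixed by the automorphism $\sigma:u\mapsto u^\sigma\circ\psi$ of $k[X^2]$. As a function of $z'$, it vanishes to second order at $z$, with quadratic term $v\mapsto\operatorname{tr}([\operatorname{ad}v,\pi_z]^2)$ on $\mathfrak g/\mathfrak g_z$.

This quadratic form is nondegenerate. To see this, note that the orbit of $x$ under $N_G(H^0)^0$ consists of fixed points of $H^0$, and so is not dense. By $(*)$, $N_G(H^0)^0=H^0$, so each $\mathfrak g_z$ is self-normalising.

By the Lefschetz principle we may now work over $\mathbb C$, and choose compatible compact real forms of $\mathfrak g_z\subset\mathfrak g$. For real $v$, the operator $[\operatorname{ad}v,\pi_z]$ is symmetric. It vanishes only if $v$ normalises $\mathfrak g_z$. So the form is positive definite on the real quotient and has rank $d$. Also $d\ge2$, since a semisimple group cannot act transitively on an affine curve.

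The integral closure of $k[f]$ in $k[X^2]$ is the ring of a smooth affine curve dominated by $G\times G$. That curve is unirational and has only constant units, so the ring is $k[f_0]$ for some $f_0$. The function $f_0$ is $G$-invariant because $G$ is connected. Its general fibre is irreducible because $k(f_0)$ is algebraically closed in $k(X^2)$.

Normalise $f_0$ to vanish on the diagonal, and write $f=c_1f_0+c_2f_0^2+\cdots$. If $c_1=0$, the quadratic term of $f$ would have rank at most one. So we can rescale $f_0$ to make $c_1=1$. These normalisations determine $f_0$, so $\sigma f_0=f_0$.

For all but finitely many $c\in\mathbb Q$, the fibre $f_0=c$ is therefore a proper non-diagonal invariant subvariety of $X^2$. Since $(X,\psi)$ is birational to $(V,\phi)$, this gives $\nu=2$, a contradiction. ∎

## 6. From affine structures to birational equivalence

In this section the characteristic is zero. An *affine map* is a homomorphism followed by a translation.

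**Lemma 6.1.** *If a primitive $E$ has an affine structure $(A,b)$, then $A$ is a vector group, a torus or an abelian variety.*

*Proof.* Let $A'$ be the maximal unipotent subgroup or the maximal connected linear subgroup of $A$. Isogenies respect these subgroups, so $k(b\bmod A')^{\rm alg}$ is a closed subfield of $E$. Hence $A'$ is $0$ or $A$. Apply Chevalley's structure theorem. ∎

The next proof uses differentials in the spirit of [PZ], and ramification in the spirit of [CH1].

**Proposition 6.2.** *Let $a$ be a generic solution of a $\sigma$-variety with $\nu\ge3$. Suppose that $E$ has an affine structure $(A,b)$ and is not field-like. Then $(V,\phi)$ is birational to a system (a).*

*Proof.* We first note:

$(**)$ Every finite-dimensional $\sigma$-stable $k$-subspace of $E$ lies in $k$.

Indeed, a basis of such a space solves a linear difference system. So the space lies in $B\operatorname{Fix}(\sigma)$, where $B$ is generated by an independent fundamental matrix. If the space were not in $k$, primitivity would make $E$ field-like.

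**Step 1: Galois invariance.** Put $K=k(a)$ and $\mathcal G=\operatorname{Gal}(E/K)$. Since $\sigma K\subseteq K$, we have $\sigma^{-1}\mathcal G\sigma\subseteq\mathcal G$.

Let $\Omega\subset\Omega_{E/k}$ be the $k$-space of pullbacks along $b$ of invariant $1$-forms on $A$. Then $\Omega_{E/k}=E\otimes_k\Omega$, and the coset condition gives $\sigma\Omega=\Omega$. The finitely many $\mathcal G$-conjugates of $\Omega$ are therefore permuted by $\sigma$. The smallest $k$-subspace $S\subseteq E$ such that $S\otimes\Omega$ contains them all is finite-dimensional and $\sigma$-stable. By $(**)$, $\mathcal G$ preserves $\Omega$.

Let $K_1$ be the fixed field of the kernel of this action. Then $\Gamma=\operatorname{Gal}(K_1/K)$ is finite and acts faithfully on $\Omega$. The kernel is preserved by $\gamma\mapsto\sigma^{-1}\gamma\sigma$, so $\sigma K_1\subseteq K_1$.

For $\gamma$ in the kernel, all invariant forms pull back to zero along $\gamma b-b$. Hence $\gamma b-b\in A(k)$. These differences form a finite subgroup. Dividing $A$ by it, we may assume $b\in A(K_1)$.

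**Step 2: $K_1/k(b)$ is unramified over $A$.** The locus $C_n$ of $c_n=(\sigma^ib)_{|i|\le n}$ is a coset of a connected group of dimension $d$. The projections between these cosets are finite étale.

Put $K'=\bigcup_nk(c_n)$ and write $K'K_1=K'(u)$. Comparing degrees over $K'=\sigma K'$ gives $K'(\sigma u)=K'(u)$. Choose $n$ such that the minimal polynomial of $u$ over $K'$ has coefficients in $k(c_n)$. Let $D\subset C_n$ be the reduced branch divisor of $k(c_n,u)/k(c_n)$.

For large $m$ we have $k(c_m,u)=k(c_m,\sigma u)$. Normalisation commutes with étale base change. So the branch divisor of this field over $C_m$ is both the preimage of $D\subset C_n$ and the preimage of $D^\sigma\subset C_n^\sigma$.

Suppose $D\neq\emptyset$. Divide each of $C_n$, $C_m$ and $C_n^\sigma$ by the group of translations preserving its divisor. The projections identify the three quotients. We obtain a positive-dimensional quotient $A'$ of $C_n$, a divisor $D'\subset A'$ with trivial stabiliser, and an affine isomorphism
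$$\chi:(A',D')\to(A'^\sigma,D'^\sigma).$$
The image $c'$ of $c_n$ satisfies $\sigma c'=\chi(c')$.

By Lemma 6.1 there are three cases. In each, the following space of functions of $c'$ contradicts $(**)$.

- If $A'$ is a vector group, take the affine linear functions.
- If $A'$ is a torus, take the span of the ratios of the monomials occurring in a reduced equation of $D'$.
- If $A'$ is an abelian variety, then $D'$ is ample; take $H^0(A',\mathcal O(3D'))$.

So $D=\emptyset$. Since $K_1\subseteq k(c_m,u)$ for large $m$, purity of the branch locus shows that $K_1$ is the function field of a connected finite étale cover of $A$. In characteristic zero such a cover is an isogeny. Replacing $A$ by it, we have $K_1=k(b)$, with $\Omega$ unchanged.

The rational maps sending $b$ to $\sigma b$ and to $\gamma b$, for $\gamma\in\Gamma$, pull invariant forms back to invariant forms. They are therefore affine.

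**Step 3: $\Gamma$ is trivial.** Put
$$\varepsilon(b)=b+\sum_{\gamma\in\Gamma}(b-\gamma b).$$
The induced map on $\Omega$ is $1+|\Gamma|-\sum_\gamma\gamma$. It acts as $1$ on the $\Gamma$-invariants and as $1+|\Gamma|$ on their $\Gamma$-stable complement. So $\varepsilon(b)$ is generic, and $\varepsilon$ defines a $k$-endomorphism of $K_1$.

The same formula holds with $b$ replaced by its image under any affine map over $k$. Applied to $\delta b$ for $\delta\in\Gamma$, it shows that $\varepsilon$ commutes with $\Gamma$. Applied to $\sigma b$, it shows that $\varepsilon$ commutes with $\sigma$. For the latter, note that $\gamma\mapsto\sigma^{-1}\gamma\sigma$ permutes $\Gamma$, since it is injective on $\mathrm{GL}(\Omega)$.

Thus $\varepsilon(a)$ is a generic solution with coordinates in $K$. Since $\nu\ge3$, it equals $a$. So $\varepsilon\in\Gamma$ has finite order, and the eigenvalue $1+|\Gamma|$ cannot occur. Hence $\Gamma$ acts trivially on $\Omega$, so $\Gamma=1$ and $k(a)=k(b)$. ∎

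## 7. Proofs of Theorems A, B and C

**Proof of Theorem A.** We have $\mu\ge\nu\ge3$. If no $\operatorname{cl}(a)$ is field-like, Propositions 3.1 and 6.2 give (a). Otherwise choose $a$ with $E$ field-like, and take the model $L=k(a)$.

Suppose some $c\in L\setminus k$ is fixed by $\sigma$. Primitivity gives $d=1$. By Bertini's theorem, the preimage of a general line under the dominant map $(c,c):V^2\dashrightarrow\mathbb A^2$ is irreducible. We may choose the line over $\mathbb Q$. Its preimage is then invariant and non-diagonal, so $\nu=2$, a contradiction.

So Proposition 4.2 applies. In Lemma 5.2, case (i) gives (a), by Lemma 6.1. Case (ii) gives (b) or (c), by Proposition 5.3. Case (iii) is excluded by Proposition 5.4.

It remains to bound $\nu$ for the listed systems. Lemma 2.3 covers (a), and Lemma 2.4 covers Riccati equations. In the other cases $V=Y^r$. It suffices to find a proper non-diagonal $Z\subset Y^3$, defined over $\mathbb Q$ and stable under $\operatorname{Aut}Y$, since $Z^r$ is then invariant.

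For $Y=\mathbb P^m$ with $m\ge2$, take the collinear triples. For the flag variety, take the closure of the triples $(z,z',uz')$, where $z,z'$ are opposite and $u$ is central in the unipotent radical of the stabiliser of $z$. This has dimension $7<9$. ∎

**Proof of Theorem B.** We may assume $4\le\nu<\infty$, so $\mu\ge4$. By Lemmas 2.3 and 2.4, it suffices to find $a\in\Sigma$ such that $E$ has an affine structure or is the closure of a generic solution of a Riccati equation.

If no $\operatorname{cl}(a)$ is field-like, use Proposition 3.1. Otherwise take a model $L$ of a field-like $E$. If there is $c\in(L\cap F)\setminus k$, then $E=\operatorname{cl}(c)$ by primitivity. By (F1), $c$ is a generic solution of a Riccati equation $\sigma^l(c)=c^q$. If there is no such $c$, apply Proposition 4.2, Lemma 5.2, and Propositions 5.3 and 5.4. ∎

**Proof of Theorem C.** Suppose $4\le\mu<\infty$. Then $d\ge2$. By Proposition 3.1, some $E=\operatorname{cl}(a)$ is field-like. Take $L=k(a)$. Since $E$ is primitive and $d\ge2$, we have $E\cap F\subseteq k$. By Propositions 5.3 and 5.4, either $V$ is birational to a Riccati equation or case (i) of Lemma 5.2 holds. We exclude case (i) using Lemma 6.1.

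If $A$ is a vector group, then $s$ preserves affine lines. The line through $x$ and $y$ contradicts Lemma 5.1(2).

If $A$ is a torus or an abelian variety, it is central in the connected group $G$ by rigidity. So $G=A$ has dimension $d<2d$. Proposition 4.2 gives $c\in\operatorname{cl}(x,y)\cap F$ outside $k$, and hence outside $\operatorname{cl}(x)$. Take a copy of $y$ over $\operatorname{cl}(x,c)$, independent from $y$ over that field. It has transcendence degree $d-1$ over $\operatorname{cl}(x,y)$. So $\mu\le3$, a contradiction.

Finally, consider a Riccati equation of order $d\ge2$. Take three independent generic solutions and an element $c\in\operatorname{Fix}(\sigma)$ transcendental over them. The point having cross-ratio $c$ with them is a generic solution, of transcendence degree $1$ over the three. Hence $\mu\le4$. ∎

## 8. Proof of Theorem D

Let $k_0$ be the algebraic closure of the prime field, with $\sigma$ acting trivially. Let a connected group $G_0$ act on a variety $Y$, and let $\theta$ be an automorphism of the perfection of $Y$, all over $k_0$. Take independent generic points $M_i\in G_0$ for $i\in\mathbb Z$. Put $k=k_0(M_i:i\in\mathbb Z)^{\rm alg}$, with $\sigma M_i=M_{i+1}$. Consider the equation
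$$\sigma^r(z)=M_0\,\theta(z).$$

**Lemma 8.1.** *Let $O\subseteq Y^n$ be a dense $G_0$-orbit with $\theta(O)=O$. Every $n$-tuple $\bar z\in O$ of solutions consists of independent generic solutions.*

*Proof.* Let $W\subseteq O^r$ be the locus of $(\bar z,\dots,\sigma^{r-1}\bar z)$ over $k$. Then
$$W^{\sigma^r}=(M_0,\dots,M_{r-1})\,\theta(W).$$
Since the $M_i$ are independent, there is a smallest finite $S\subset\mathbb Z$ such that $W$ is defined over $k_0(M_i:i\in S)^{\rm alg}$. The displayed equation gives
$$S+r\subseteq S\cup[0,r-1],\qquad S\subseteq(S+r)\cup[0,r-1].$$
If $S\ne\emptyset$, the first inclusion gives $\max S<0$ and the second gives $\min S\ge0$. So $S=\emptyset$, and $W$ is defined over $k_0$. Then $W=g\,\theta(W)$ for generic $g\in G_0^r$, hence for all $g$. Thus $W=O^r$. ∎

The upper bounds needed below are given by Theorems A and C and Lemma 2.4.

**Part 1.** For (a), take the affine group of $\mathbb A^1$. For (b), take $\mathrm{PGL}_{m+1}$ acting on $\mathbb P^m$. In both cases take $\theta=\mathrm{id}$. Pairs of distinct points form one orbit, so $\nu\ge3$ by Lemma 8.1.

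For (c), take $\mathrm{PGL}_3$ and $\theta(x,\ell)=(\ell,x)$. Let $(x,\ell)$ and $(x',\ell')$ be distinct solutions. Applying $\sigma^r$ shows that
$$x=x'\iff\ell=\ell',\qquad \ell^Tx'=0\iff\ell'^Tx=0.$$
So $x\ne x'$ and $\ell\neq\ell'$. Two distinct lines cannot share two distinct points, so neither incidence holds. The two flags are therefore opposite. Opposite pairs form the dense orbit, so $\nu\ge3$.

**Part 2.** Take $\mathrm{PGL}_2$ acting on $\mathbb P^1$, with $\theta=\mathrm{id}$ and $r=d$. Triples of distinct points form one orbit, so $\mu\ge\nu\ge4$.

**Part 3.** In characteristic $2$, take the same action with $\theta(z)=z^2$ and $r=d$. Let $z_1,\dots,z_4$ be distinct solutions. The first three are independent by Lemma 8.1. The cross-ratio $c$ of all four satisfies $\sigma^d(c)=c^2$ and $c\ne0,1$. Since $\sigma$ is trivial on $k_0$, it follows that $c\notin k_0$.

Put $\bar z=(z_1,z_2,z_3)$ and $B=\operatorname{cl}(\bar z)$. By sharp triple transitivity, $M_i$ and $\sigma^{i+d}\bar z$ are interdefinable over $\sigma^i\bar z$. Hence $(\sigma^i\bar z)_{0\le i<d+N}$ has transcendence degree $3d+3N$ over $k_0$ for every $N$. So the elements $\sigma^iz_t$, with $i\in\mathbb Z$ and $t\le3$, form a transcendence basis of $B$ over $k_0$.

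An element of $B\setminus k_0$ is algebraic over finitely many of these basis elements, so it has infinitely many algebraically independent transforms. The equation $\sigma^d(c)=c^2$ rules this out for $c$. Thus $c\notin B$.

By (F1), applied to $\tau=\sigma^d\mathrm{Fr}^{-1}$, the field $\operatorname{cl}(Bz_4)=\operatorname{cl}(Bc)$ has transcendence degree $d$ over $B$. So any four distinct solutions are independent, and $\nu=5$. ∎
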